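\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\parskip\smallskipamount
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}
\title[Simple loops beyond the plane]{$SO(N)$ Lattice Gauge Theory: simple loops beyond the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu and Ganguly proved that in the 't Hooft limit of strongly coupled $SO(N)$ lattice gauge theory on $\Z^2$, a simple loop of area $A$ has expectation $\beta^A$. We study what remains of this formula on $\Z^d$. For every simple loop $\ell$ in a coordinate plane, the expectation is $\beta^A\exp(\sigma(\beta)A+O(\beta^6|\ell|))$, where $\sigma(\beta)=2(d-2)\beta^4+O(\beta^6)$ is analytic. For every simple loop, planar or not, that crosses each coordinate hyperplane at most twice, it is $\beta^Ae^{O(\beta A)}$ times the number of minimal spanning discs. The area law lower bound therefore holds for both classes. It fails for general simple loops: when $d\ge3$, the couplings at which some simple loop has expectation zero are dense in the strong coupling interval. Loops that cross each hyperplane at most four times, and have only eight edges outside a coordinate plane, suffice for this.
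\end{abstract}
\maketitle

\section{Introduction}

Wilson \cite{Wil} proposed to recognize confinement in a lattice gauge theory through the area law: the expectation of a loop variable should decay exponentially in the area spanned by the loop. Following 't Hooft \cite{tH}, one expects such expectations to become sums over planar surfaces when the size $N$ of the matrices tends to infinity. Chatterjee \cite{Cha} constructed this limit for the group $SO(N)$ at strong coupling in every dimension. He also proved an area law upper bound for it, and asked about the corresponding lower bound. The difficulty is that the terms in his formula carry signs.

In dimension two, Basu and Ganguly \cite{BG} showed that a simple loop of area $A$ has limiting expectation exactly $\beta^A$, where $\beta$ is the inverse coupling constant. They also found non-simple loops, in every dimension, that violate the lower bound, and asked whether the bound is restored if area is replaced by the number of deformations needed to contract the loop. Later Borga, Cao and Shogren-Knaak wrote the limit in every dimension as a signed sum over planar maps \cite{BCS1}, building on \cite{CPS,Kos}. They used this sum to compute the expectations of many more loops in $\Z^2$ \cite{BCS2}, and pointed to the cancellations in higher dimensions as the next obstacle.

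\noindent\textbf{Our contributions:} We extend the formula of Basu and Ganguly to all dimensions, for two classes of loops. The first consists of the simple loops in a coordinate plane, of arbitrary shape. For these we obtain the logarithm of the expectation up to a perimeter term, with an analytic string tension. The second consists of the loops that cross each coordinate hyperplane at most twice. It includes lattice approximations of convex curves in arbitrarily tilted planes, and many loops that are far from any plane. Such a loop may have exponentially many minimal spanning discs. We prove that its expectation is positive and is governed by their number.

One would like to have the area law lower bound for all simple loops. We show that this is false in every dimension $d\geq3$, whatever notion of area is used, because simple loops can have expectation zero at a dense set of couplings. This answers the questions of \cite{Cha} and \cite{BG} in the negative even for simple loops. The counterexamples lie just outside each of the two classes above.

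\begin{remark}
After a rescaling of $\beta$, the groups $U(N)$ and $SU(N)$ have the same strong coupling limit as $SO(N)$; see \cite{Jaf,BCS1}. Our results therefore apply to them as well.
\end{remark}

Area law upper bounds have a long history; see \cite{OS} for a fixed group, \cite{CNS} for a range of couplings that grows with $N$, and \cite{Lem} for the large $N$ limit with the heat kernel action. The lower bounds that we know of in dimension $d\ge3$ are of two kinds. Reflection positivity treats rectangles \cite{Sei}. Cluster expansions treat flat loops for a fixed group \cite{Mun}, in a range of $\beta$ that shrinks as $N\to\infty$. As a formal series, the large $N$ string tension is well known in physics \cite{DZ}.

Our starting point is the surface sum of \cite{BCS1}. We encode surfaces by their dual curves, as is customary for cube complexes \cite{Sag}, and simplify these curves by a form of loop erasure \cite{Law}. Treating the excitations of a surface as a gas of polymers is an idea of Dobrushin \cite{Dob}. The counterexample was suggested by the explicit two-dimensional formulas for loops with two self-crossings \cite{KK,Lev,BCS2}.

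\section{Definitions and Main results}

Throughout, $d\ge2$ and $u_1,\dots,u_d$ are the unit vectors of $\Z^d$. The constants $C$, $\beta_0$, $\beta_1$ and those implicit in $O(\cdot)$ depend only on $d$, unless a subscript says otherwise. The value of $C$ may change from line to line, and $\beta_0$ is decreased finitely many times.

\subsection{Gibbs Measure}
Let $\Lambda\subset\Z^d$ be finite. A configuration assigns a matrix $Q_e\in SO(N)$ to each directed edge of $\Lambda$, with $Q_{e^{-1}}=Q_e^{-1}$. For a closed walk $\gamma=e_1\cdots e_n$, put $W_\gamma=\Tr(Q_{e_1}\cdots Q_{e_n})$. The Gibbs measure has density proportional to
\[
\exp\Big(N\beta\sum_{p}W_p\Big)
\]
with respect to product Haar measure, where each plaquette $p$ of $\Lambda$ is counted once. We write $\langle\cdot\rangle_{\Lambda,N,\beta}$ for the expectation.

\subsection{Wilson Loops}
A \emph{loop} $\ell$ is a closed walk of length $|\ell|>0$ without backtracks. It is \emph{simple} if it visits no vertex twice.

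\begin{thm}[{\cite[Theorem 3.1]{Cha}}]
There is $\beta_0>0$ such that for $|\beta|<\beta_0$, every sequence $\Lambda_N\uparrow\Z^d$ and every loop $\ell$, the limit
\[
w(\ell,\beta)=\lim_{N\to\infty}N^{-1}\langle W_\ell\rangle_{\Lambda_N,N,\beta}
\]
exists and is given by a convergent power series in $\beta$.
\end{thm}

We use this power series to define $w(\ell,\beta)$ for complex $\beta$.

\subsection{Area Law Bounds}
The area of an integer $2$-chain $\sum_p\eta_pp$ is $\sum_p|\eta_p|$, and $\area(\ell)$ is the least area of a $2$-chain with boundary $\ell$. A simple loop satisfies $|\ell|\le4\area(\ell)$. A class of loops obeys the \emph{area law lower bound} at $\beta$ if there are $C_1,C_2>0$ such that $|w(\ell,\beta)|\ge C_1e^{-C_2\area(\ell)}$ throughout the class. The result we wish to extend is the following.

\begin{thm}[{\cite[Theorem 2.8]{BG}}]\label{t:BG}
If $d=2$, $|\beta|<\beta_0$ and $\ell$ is simple, then $w(\ell,\beta)=\beta^{\area(\ell)}$.
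\end{thm}

\begin{defn}
Let $\Pi$ be the plane spanned by $u_1$ and $u_2$. A loop is \emph{flat} if it is simple and lies in $\Pi$. A \emph{hyperplane} is a set $\{x\in\R^d:x_i=j+\frac12\}$ with $1\le i\le d$ and $j\in\Z$. A loop is \emph{convex} if it crosses each hyperplane at most twice.
\end{defn}

By symmetry, any other coordinate plane could be used in place of $\Pi$. For a convex loop $\ell$, mark one point on the boundary of a disc for each step of $\ell$, in cyclic order. For each hyperplane crossed by $\ell$, join the two corresponding points by a simple arc. We require that any two arcs meet at most once, transversally, and that no three pass through a point. Let $\cN(\ell)$ be the number of such arrangements, up to homeomorphisms fixing the boundary. They are dual to the discs of minimal area spanning $\ell$; see Lemma \ref{l:min}.

\textbf{Examples:}
\begin{enumerate}
\item Follow the boundary of a bounded convex subset of any two-dimensional plane in $\R^d$, in general position, and record the unit cubes visited. After erasing backtracks, the result is a convex loop or is null.
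\item The skew hexagon $u_1^nu_2^nu_3^nu_1^{-n}u_2^{-n}u_3^{-n}$ is convex and has area $A=3n^2$. Here $\cN$ counts the lozenge tilings of a regular hexagon, so $\cN^{1/A}\to3\sqrt3/4$ by MacMahon's formula.
\end{enumerate}

\subsection{Main Results}
The first theorem is the counterpart of Theorem \ref{t:BG} in every dimension.

\begin{thm}\label{t:flat}
There are $\beta_0>0$ and an analytic function $\sigma(\beta)=2(d-2)\beta^4+O(\beta^6)$ on the disc $|\beta|<\beta_0$ with the following property. For every flat loop $\ell$ of area $A$,
\[
w(\ell,\beta)=\beta^Ae^{\Phi_\ell(\beta)},\qquad |\Phi_\ell(\beta)-\sigma(\beta)A|\le C|\beta|^6|\ell|,
\]
where $\Phi_\ell$ is analytic in the same disc and real for real $\beta$. In particular, $w(\ell,\beta)\ge\beta^A$ for $0<\beta<\beta_0$, with equality if and only if $d=2$.
\end{thm}

The second theorem requires no planarity.

\begin{thm}\label{t:convex}
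There is $\beta_0>0$ such that for $0<\beta<\beta_0$ and every convex loop $\ell$ of area $A$,
\[
e^{-C\beta^2(A+|\ell|)}\le\frac{w(\ell,\beta)}{\cN(\ell)\,\beta^A}\le e^{C\beta(A+|\ell|)}.
\]
\end{thm}

Since $\cN(\ell)\ge1$, simple convex loops obey the area law lower bound. For large skew hexagons, $w^{1/A}=\frac{3\sqrt3}4\beta\,(1+O(\beta))$, so the rate of decay depends on the orientation of the loop.

The third theorem shows how little the hypotheses of these two results can be relaxed.

\begin{thm}\label{t:zero}
Let $d\ge3$. There is $\beta_0>0$ such that whenever $0<\beta'<\beta''<\beta_0$, some simple loop $\ell$ satisfies
\[
w(\ell,\beta')>0>w(\ell,\beta'').
\]
The loop can be chosen to cross each hyperplane at most four times, and to have only eight edges outside $\Pi$.
\end{thm}

\begin{cor}\label{c:zero}
Let $d\ge3$. The couplings $\beta$ at which $w(\ell,\beta)=0$ for some simple loop $\ell$ are dense in $(0,\beta_0)$. Moreover, let $f$ be any nonnegative function on simple loops. The set of $\beta\in(0,\beta_0)$ for which there are $C_1,C_2>0$ with $|w(\ell,\beta)|\ge C_1e^{-C_2f(\ell)}$ for all simple $\ell$ is meagre.
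\end{cor}

\begin{proof}
The first statement follows from the intermediate value theorem. The set in the second is the union over $j\ge1$ of the closed sets $\{\beta:|w(\ell,\beta)|\ge j^{-1}e^{-jf(\ell)}\text{ for all simple }\ell\}$. By the first statement, each of these has empty interior.
\end{proof}

\section{Overview}

The surface sum for $w(\ell,\beta)$ has signs. A convex loop has no single dominant surface to expand around, so we expand around many surfaces at once. We simplify each surface by a random sequence of moves until no move is possible. Each move saves an amount of area proportional to the size of the part it alters. As a result, the total weight of the surfaces that lead to a given final surface is the partition function of a dilute polymer gas. If the final surface is unbranched, this partition function is positive. For flat and convex loops every final surface is unbranched. In the counterexample, a branch point of weight $-1$ can sit anywhere in a large region, and the number of its positions compensates for a larger area.

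\subsection{Pictures}
Let $\D$ be the closed unit disc. Mark one point of $\partial\D$ for each step of $\ell$, in counterclockwise order. The \emph{boundary intervals} between the marked points correspond to the vertices of $\ell$.

A \emph{picture} for $\ell$ is a finite family of simple curves in $\D$, called \emph{strands}, with the following properties.
\begin{itemize}
\item Each strand is closed or is an \emph{arc} joining two marked points. Each marked point is an end of exactly one arc.
\item Each strand has a \emph{colour} in $\{1,\dots,d\}$ and a \emph{positive side}. The arc at a step $\pm u_i$ has colour $i$. Moving counterclockwise past its end, one enters its positive side exactly when the step is $+u_i$.
\item Strands of the same colour are disjoint. Other strands meet only in finitely many transversal double points, called \emph{crossings}.
\end{itemize}
Pictures are considered up to homeomorphisms fixing $\partial\D$, and $|S|$ is the number of crossings of $S$. The crossings divide the strands into \emph{segments}, and the strands divide $\D$ into \emph{regions}.

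Give the boundary intervals the positions of the corresponding vertices of $\ell$, and add $u_i$ on passing to the positive side of a strand of colour $i$. This assigns a well-defined point of $\Z^d$ to every region, because each strand separates $\D$. Accordingly, a region lies \emph{over} a vertex, a segment over an edge, a crossing over an oriented plaquette, and a strand over a hyperplane. The plaquettes of the crossings form a $2$-chain with boundary $\ell$. A $2$-cycle projects to zero on each coordinate plane, and so has even area. Hence
\begin{equation}\label{e:parity}
|S|\ge\area(\ell),\qquad |S|\equiv\area(\ell)\pmod 2.
\end{equation}
A region is \emph{regular} if the segments on its boundary lie over distinct edges. There are then at most $2d$ such segments.

\subsection{The surface sum}
A \emph{star} with $n\ge2$ legs is a tree drawn inside a region $R$. It joins one centre to $n$ distinct segments, which have the same colour and have $R$ on their negative side. These segments lie over one edge, and we say that the star lies over that edge too. A regular region cannot contain a star.

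A \emph{diagram} $M$ is a picture in which every closed strand has a crossing, together with disjoint stars such that no segment meets two of them. The regions of a diagram are those of its picture. Its weight is
\[
\omega(M)=\prod_{\text{stars}}(-1)^{n-1}\Cat_{n-1},
\]
where $n$ is the number of legs of the star and $\Cat_1=1,\Cat_2=2,\dots$ are the Catalan numbers. A \emph{cut} is a Jordan curve in the interior of $\D$ that avoids the crossings, surrounds at least one of them, and meets only segments and stars lying over a single edge (or meets nothing). A diagram with no cut is \emph{admissible}.

\begin{thm}[{\cite[Theorem 3.4]{BCS1}}]\label{t:BCS}
For $|\beta|<\beta_0$ and every loop $\ell$,
\begin{equation}\label{e:sum}
w(\ell,\beta)=\sum_{M\text{ admissible}}\omega(M)\beta^{|M|}.
\end{equation}
\end{thm}

Here is the translation from the language of \cite{BCS1}. The sum there runs over connected planar maps whose faces are alternately yellow and blue. One yellow face is external and is sent to $\ell$. The other yellow faces are sent to plaquettes and have weight $\beta$. A blue face of degree $2n$ is sent to a single edge and has weight $(-1)^{n-1}\Cat_{n-1}$. The map must be \emph{non-separable}: for no edge does deleting the blue faces sent to it disconnect the dual graph.

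To obtain this dual graph from a diagram, contract $\partial\D$ and each star to a point, and put a vertex on every segment that meets no star. Conversely, the corners at a blue vertex lie alternately over the two ends of its edge. If the degree exceeds two, we open the vertex by merging the corners over the lower end, and leave a star in its place. Cuts correspond to separations.

The theorem is stated in \cite{BCS1} for $U(N)$, with plaquette weight $\exp(2N\beta\operatorname{Re}W_p)$. As noted at the end of Section 1.2 there, the limit is the same as for $SO(N)$. Indeed, both limits solve the same loop equation, whose bounded solution is unique for small $\beta$ \cite[Section 9]{Cha}.

There are at most $C^m$ rooted planar maps with $m$ edges \cite{Tut}, and $\Cat_{n-1}\le4^n$. Thus the diagrams with $k$ crossings in \eqref{e:sum} have total absolute weight at most $C^{k+|\ell|}$. The series converges absolutely in a complex disc that does not depend on $\ell$.

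\begin{lem}\label{l:push}
If a diagram has a cut, it has one that avoids the closure of every simply connected regular region.
\end{lem}

\begin{proof}
Among the cuts transversal to the segments, take one that meets them in the fewest points. Suppose it meets the closure of a simply connected regular region $R$. It is not contained in $R$, since it surrounds a crossing. So it enters and leaves $R$ through the unique boundary segment $s$ lying over the edge of the cut. An innermost passage through $R$ bounds a disc together with a piece of $s$. Push this passage across $s$. Any star attached to $s$ lies over the same edge, so the result is again a cut. It has two fewer intersections with segments, a contradiction.
\end{proof}

\subsection{Cluster expansion}
We use the following form of the theorem of Koteck\'y and Preiss \cite{KP}.

\begin{thm}\label{t:KP}
For every $\Delta$ there is $\varepsilon>0$ with the following property. In a finite graph of maximal degree at most $\Delta$, give each connected vertex set $X$ a weight with $|\zeta(X)|\le\varepsilon^{|X|}$. Extend $\zeta$ to all vertex sets by multiplying over components, and put $Z(Y)=\sum_{X\subset Y}\zeta(X)$. Then
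\[
Z(Y)=\exp\Big(\sum_{\Gamma\subset Y\text{ connected}}\phi(\Gamma)\Big),\qquad
\sum_{\Gamma\ni v}|\phi(\Gamma)|e^{|\Gamma|}\le1\quad\text{for every vertex }v.
\]
Here $\phi(\Gamma)$ depends only on the subgraph $\Gamma$ and the weights of its subsets. It is analytic in these weights, is real when they are real, and vanishes when they vanish.
\end{thm}

\subsection{Organization of the article}
Section \ref{s:red} defines the moves and proves the resummation formula used for all three theorems. Theorems \ref{t:flat}, \ref{t:convex} and \ref{t:zero} are proved in Sections \ref{s:flat}, \ref{s:convex} and \ref{s:zero}. Section \ref{s:open} lists questions that remain.

\section{Reducing a Diagram}\label{s:red}

\subsection{Two procedures}
Each procedure starts with a \emph{cleaning} and continues with \emph{moves}, each performed at a \emph{site}.

\textbf{Procedure C} applies to convex loops. The cleaning erases all stars and all closed strands. This leaves one arc over each hyperplane crossed by $\ell$, and the regions are discs. A site is a region together with two distinct segments on its boundary that lie over the same edge. By convexity, these segments belong to the same arc. The move joins them by a chord inside the region, and substitutes the chord for the part of the arc between its endpoints. The \emph{scar} of the move is the union of the chord and the discarded part.

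\textbf{Procedure F} applies to flat loops and to the loops of Section \ref{s:zero}. The latter have four steps $\pm u_3$, which lie above or below four distinct points of $\Pi$. We call their marked points \emph{feet}. Deleting these steps gives a loop $\bar\ell$ in $\Pi$. For a flat loop there are no feet and $\bar\ell=\ell$.

The cleaning erases all stars and all strands of colour at least $3$, and then any closed strands left without crossings. The result is a picture for $\bar\ell$. The \emph{sign} of a crossing is the orientation of its plaquette in $\Pi$. A site is a \emph{fold}, meaning a segment that joins two crossings of opposite signs. Surround the fold by a thin rectangle whose short sides are pieces of the two transversal strands. The move replaces the short sides by the long sides, and erases any closed strands left without crossings. This respects positive sides, because the two signs are opposite. The scar is the union of the rectangle and the erased strands.

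In both procedures, each star or strand erased in the cleaning is also called a scar. We record three facts.
\begin{enumerate}
\item[(a)] Scars are connected, and nothing changes outside them.
\item[(b)] Every move removes a crossing, and every strand erased in the cleaning has a crossing.
\item[(c)] If the cleaning or a move removes $j$ crossings, its scars other than stars meet the closures of at most $Cj$ regions of the new picture.
\end{enumerate}
For (c), note that the erased curves consist of at most $Cj$ pieces of segments, and the interior of each piece lies in a single new region. A chord or a rectangle touches a bounded number of new regions.

By (b), the procedure always stops. A picture is \emph{reduced} if the cleaning leaves it unchanged and it has no site.

\begin{lem}\label{l:reduced}
A reduced picture $S$ has no closed strands. Its regions are discs, and their number is $|S|+1$ plus the number of arcs. In Procedure C, every region is regular. In Procedure F, all crossings on an arc have the same sign. If, in addition, no region contains two boundary intervals, then all crossings of $S$ have the same sign.
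\end{lem}

\begin{proof}
For Procedure C, regularity and the absence of closed strands hold by definition. In Procedure F, signs are constant along strands because there are no folds. A closed strand has algebraic intersection number zero with every other strand. It would therefore have no crossings, and would have been erased. The number of regions follows from Euler's formula. Finally, if no region contains two boundary intervals, the union of the arcs is connected.
\end{proof}

\subsection{Resummation}
A \emph{history} consists of an admissible diagram $M$, its cleaning, and a sequence of moves ending at a reduced picture $S$. If $r_t$ sites are available at the $t$-th move, the weight of the history is
\begin{equation}\label{e:weight}
\omega(M)\,\beta^{|M|-|S|}\prod_t\frac1{r_t}.
\end{equation}
The product is the probability of the sequence of moves when each site is chosen uniformly at random. Let $\Xi_S(\beta)$ be the total weight of the histories ending at $S$. The probabilities sum to one and \eqref{e:sum} converges absolutely, so
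\begin{equation}\label{e:resum}
w(\ell,\beta)=\sum_{S\text{ reduced}}\beta^{|S|}\,\Xi_S(\beta).
\end{equation}

Two regions of $S$ are \emph{adjacent} if their closures meet. A region is \emph{special} if it is irregular or contains the position of a foot. The \emph{$r$-neighbourhood} of a region $R$ is the part of $S$ in the closures of the regions within distance $r$ of $R$ in the adjacency graph.

\begin{ppn}\label{p:main}
There is $\beta_1>0$ with the following property. Let $S$ be a reduced picture with $s$ special regions, in which every region has at most $4d$ boundary segments. For $|\beta|<\beta_1$,
\[
\Xi_S=G_S\exp(\Psi_S),\qquad\Psi_S=\sum_{R}\psi_S(R),
\]
where $R$ runs over the regions of $S$. The functions $G_S$ and $\psi_S(R)$ are analytic in $\beta$, are real for real $\beta$, and satisfy the following.
\begin{enumerate}
\item[(i)] $|\psi_S(R)|\le1$, and $\psi_S(R)=0$ at $\beta=0$.
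\item[(ii)] $|G_S|\le C^s$, and $G_S=1$ if $s=0$.
\item[(iii)] Let $S'$ be another such picture for the same procedure. Suppose the $r$-neighbourhoods of $R$ in $S$ and of $R'$ in $S'$ contain no special region. Suppose they are homeomorphic by a map that takes $R$ to $R'$ and preserves colours, positive sides and boundary intervals. Then $|\psi_S(R)-\psi_{S'}(R')|\le2e^{-r}$.
\end{enumerate}
\end{ppn}

\begin{proof}
The adjacency graph has degree at most $8d$. Fix a drawing of $S$, and draw every history ending at $S$ so that it ends at this drawing. A region of $S$ is \emph{active} in the history if it is special or its closure meets a scar. Otherwise it is \emph{quiet}. Thus a non-special region is quiet exactly when it is a region of $M$ none of whose sides or corners meets a star or takes part in an operation. This does not depend on how the chords and rectangles are drawn. By (a), the closure of a quiet region is the same at every stage.

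For a set $X$ of regions, let $U(X)$ be the complement in $\D$ of the closures of the regions outside $X$. If $X$ has components $X_1,\dots,X_q$, then $U(X)$ is the disjoint union of the relatively open sets $U(X_j)$.

\textbf{Step 1: local histories.} Let $X$ be connected. We say that a site \emph{belongs to $X$} if its region (in Procedure C) or its fold (in Procedure F) lies in $U(X)$. A \emph{local history} on $X$ is defined as follows.
\begin{itemize}
\item It starts from a diagram that agrees with $S$ outside a compact subset of $U(X)$, has the feet lying in $U(X)$, and has no cut contained in $U(X)$.
\item It erases the stars, and those strands contained in $U(X)$ that the cleaning would erase.
\item It then makes moves with scars in $U(X)$ until it arrives at $S$.
\item Every region of $X$ is special or has a closure that meets a scar.
\end{itemize}
Its weight is \eqref{e:weight}, with $r_t$ counting only the sites that belong to $X$. Let $\zeta(X)$ be the total weight of the local histories on $X$.

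The condition on cuts is local. Whether a curve meets only segments and stars over one edge can be checked along the curve. Moreover, a Jordan curve $J\subset U(X)$ surrounds a crossing unless it bounds a disc in $U(X)$ that contains no crossing. Indeed, if the inside of $J$ is not contained in $U(X)$, it contains the closure of a region adjacent to $X$ but not in $X$, and hence a corner of that region. It follows that $\zeta(X)$ depends only on the part of $S$ in $\overline{U(X)}$ and on the feet there.

Extend $\zeta$ to all sets by multiplying over components. We claim that
\begin{equation}\label{e:polymer}
\Xi_S=\sum_{X\supset\{\text{special regions}\}}\zeta(X).
\end{equation}

Consider a history with active set $X$, whose components are $X_1,\dots,X_q$. By (a), each scar lies in one $U(X_j)$. At every stage, each site belongs to exactly one $X_j$. In Procedure C this is because quiet regions are regular. In Procedure F it is because a fold on the boundary of a quiet region would be a fold of $S$. Restricting to $U(X_j)$, and drawing $S$ elsewhere, therefore gives a local history on $X_j$.

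Conversely, let $X$ contain the special regions. Take a local history on each component and paste their initial diagrams into $S$. The result is a diagram for $\ell$. If it had a cut, Lemma \ref{l:push} would give one inside some $U(X_j)$, which is excluded. So the diagram is admissible.

Its cleaning is the union of the local cleanings. In Procedure F, this holds because $S$ has no strand of colour at least $3$, and because a closed strand not contained in $U(X)$ passes through a corner of a region outside $X$. In Procedure C, a closed strand that survived the local cleanings would stay closed under all the local moves, whereas $S$ has no closed strand.

Any interleaving of the local sequences of moves now gives a history with active set $X$. The two constructions are inverse to each other. They respect equivalence, since a homeomorphism between two histories ending at $S$ can be taken to be the identity outside $U(X)$.

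The factors $\omega(M)$ and $\beta^{|M|-|S|}$ are multiplicative. It remains to sum $\prod_t1/r_t$ over the interleavings. Let $\rho$ be the product of the corresponding local factors, and let $b_j$ be the number of sites that initially belong to $X_j$. By induction on the total number of moves, the interleavings that begin in $X_j$ contribute $\rho\,b_j/(b_1+\dots+b_q)$. The sum is therefore $\rho$, which proves \eqref{e:polymer}.

\textbf{Step 2: bounds on the weights.} Let $X$ be connected and contain $s(X)$ special regions. Write $\zeta(X)=\sum_k\zeta_k(X)\beta^k$. We show that
\begin{equation}\label{e:bounds}
|\zeta_k(X)|\le C^{k+|X|},\qquad\text{and}\qquad\zeta_k(X)=0\ \text{ unless }\ |X|\le C(k+s(X)).
\end{equation}

Fix a local history that removes $k$ crossings. Let $T$ be the set of regions of $S$ whose closures meet a scar other than a star. At each operation, a new region whose closure misses the new scars was already a region before. Hence (c) gives $|T|\le Ck$.

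A star lies in an irregular region $R$ of the initial diagram. If $\overline R$ meets no scar other than stars, then $R$ is a special region of $S$. Otherwise $R$ is covered by the closures of the regions in $T$, because the remaining regions of $S$ are regions of the initial diagram different from $R$. Thus each region of $X$ is equal or adjacent to a region of $T$ or to a special region of $X$. This gives the second assertion.

For the first assertion, consider the graph formed in $\overline{U(X)}$ by $\partial\D$ and by the strands and stars of the initial diagram. Its faces in $U(X)$ are discs, since otherwise there would be a cut meeting nothing. As $\overline{U(X)}$ is connected, so is the graph. It has at most $k+4d|X|$ crossings and at most $C|X|$ marked points. Each segment meets at most one leg of a star. So the graph has at most $C(k+|X|)$ edges, and $|\omega|\le C^{k+|X|}$.

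Root the graph at a fixed half-edge on the boundary of $\overline{U(X)}$ in the plane; no operation changes this half-edge. Record the colours, positive sides, stars and boundary intervals, and which faces lie in $U(X)$. There are at most $C^{k+|X|}$ rooted planar maps with these labels.

Such a map determines the cleaning, the available sites and the effect of each move. The map and the sequence of sites determine the final map. A connected rooted map has no nontrivial automorphism, so they also determine its identification with $S\cap\overline{U(X)}$, and hence the whole local history. For a fixed initial map, the products $\prod_t1/r_t$ are probabilities of disjoint events, and sum to at most one. This proves \eqref{e:bounds}.

\textbf{Step 3: cluster expansion.} Let $V$ be the set of non-special regions. For connected $X\subset V$, \eqref{e:bounds} gives
\[
|\zeta(X)|\le\sum_{k\ge|X|/C}C^{k+|X|}|\beta|^k\le\varepsilon^{|X|}
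\]
when $|\beta|<\beta_1$ and $\beta_1$ is small. Also $\zeta(X)=0$ at $\beta=0$. Apply Theorem \ref{t:KP} to $V$, and set
\[
\psi_S(R)=\sum_{\Gamma\ni R}\frac{\phi(\Gamma)}{|\Gamma|},
\]
with $\psi_S(R)=0$ for special $R$. Then $Z(V)=e^{\Psi_S}$, and (i) holds. The sets $\Gamma\ni R$ with $|\Gamma|\le r$ lie in the $r$-neighbourhood of $R$, and the others contribute at most $e^{-r}$. This gives (iii).

In \eqref{e:polymer}, let $Y$ be the union of the components of $X$ that contain special regions. Let $Y^+$ consist of $Y$ and its neighbours. Then $\Xi_S=G_Se^{\Psi_S}$, where
\[
G_S=\sum_Y\zeta(Y)\,\frac{Z(V\setminus Y^+)}{Z(V)}.
\]
If $s=0$, only $Y=\emptyset$ occurs and $G_S=1$. In general, the ratio has modulus at most $e^{|Y^+|}\le C^{|Y|}$. There are at most $C^y$ possible sets $Y$ of size $y$, as one sees by exploring $Y$ from the special regions. The bounds \eqref{e:bounds} pass to $Y$ by multiplication. Therefore
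\[
|G_S|\le\sum_{k\ge0}|\beta|^k\sum_{y\le C(k+s)}C^{k+y},
\]
which gives (ii) after decreasing $\beta_1$.
\end{proof}

\section{Statistics for Flat Loops}\label{s:flat}

Let $\ell$ be a flat loop enclosing a domain $D\subset\Pi$ of area $A$. We first compute the lowest correction to Theorem \ref{t:BG}.

\begin{lem}\label{l:low}
We have $w(\ell,\beta)=\beta^A\big(1+2(d-2)A\beta^4+O_\ell(\beta^6)\big)$.
\end{lem}

\begin{proof}
The admissible diagrams using only the colours $1$ and $2$ are those of the two-dimensional theory. By Theorems \ref{t:BG} and \ref{t:BCS}, their total contribution is $\beta^A$. By \eqref{e:parity}, it suffices to sum over the other admissible diagrams $M$ with $|M|\le A+4$.

Call a crossing \emph{horizontal} if its colours are $1$ and $2$, and \emph{vertical} otherwise. Projection to $\Pi$ shows that there are at least $A$ horizontal crossings. Strands of colour at least $3$ are closed, so there are two or four vertical crossings. Admissibility implies the following.
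\begin{itemize}
\item[($*$)] No nonempty set of crossings is linked to the other crossings and to $\partial\D$ only through segments and stars over one edge.
\end{itemize}
A vertical plaquette has at most one edge in $\Pi$, and a horizontal plaquette outside $\Pi$ has none. If there are only two vertical crossings, they lie over the same plaquette. The set of crossings whose plaquettes are not in $\Pi$ then violates ($*$). So there are four vertical crossings, and exactly one horizontal crossing projects to each plaquette of $D$.

Suppose first that some horizontal crossings lie outside $\Pi$. Every boundary edge of the union of their projections is the projection of a vertical plaquette of $M$. Hence there is exactly one such crossing, and $M$ is obtained from $D$ by replacing one plaquette with the other five faces of a unit cube. Each edge carries at most one segment. So $M$ is determined by the cube, has no stars, and is admissible by Lemma \ref{l:push}. These diagrams contribute $2(d-2)A\beta^{A+4}$.

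Suppose next that all horizontal crossings lie in $\Pi$. The vertical crossings then form a $2$-cycle. A nonzero $2$-cycle has area at least six, so they form two oppositely oriented pairs $p,\bar p$ and $q,\bar q$. By ($*$), the two underlying plaquettes have distinct edges in $\Pi$ and share an edge $g$ perpendicular to $\Pi$. Let $t$ be the end of $g$ outside $\Pi$. The sum over maps in Theorem \ref{t:BCS} is invariant under reflections of $\Z^d$. We may therefore assume that $t$ is the lower end of $g$, so that a star over $g$ lies in a region over $t$.

Exactly four segments lie over edges at $t$. Two lie over $g$. The other two lie over edges parallel to $\Pi$, and join $p$ to $\bar p$ and $q$ to $\bar q$.

Suppose the segments over $g$ also join $p$ to $\bar p$ and $q$ to $\bar q$. If there is no star over $g$, then $\{p,\bar p\}$ violates ($*$). If there is one, it lies in an annular region, whose core curve is a cut. So this case does not occur, and the four segments bound one quadrilateral region. This region may or may not contain a star with two legs.

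Adding or removing that star does not affect admissibility. A cut over $g$ is allowed to cross the star, and a cut over another edge can be pushed out of the quadrilateral as in Lemma \ref{l:push}. The star has weight $-1$, so these diagrams cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Use Procedure F, and let $S$ be reduced. Since $\ell$ is simple, no region contains two boundary intervals. By Lemma \ref{l:reduced}, all crossings have the same sign. Their signed number over a plaquette is the winding number of $\ell$. So there is exactly one crossing over each plaquette of $D$, and there are no others. This forces the segments, and $S$ is the dual of the square tiling of $D$.

The regions of $S$ are regular, and correspond to the $A+|\ell|/2+1$ lattice points of the closed domain $D$. By \eqref{e:resum} and Proposition \ref{p:main}, $w(\ell,\beta)=\beta^Ae^{\Phi_\ell}$ with $\Phi_\ell=\Psi_S$.

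By Proposition \ref{p:main}(iii), the value of $\psi$ at the centre of a square converges as the square grows, uniformly for $|\beta|<\beta_1$. Call the limit $\sigma(\beta)$. It is analytic, is real for real $\beta$, and satisfies $|\sigma|\le1$. By (iii) again,
\begin{equation}\label{e:sigma}
|\psi_{S'}(R)-\sigma|\le2e^{-r}
\end{equation}
whenever the $r$-neighbourhood of $R$ in a reduced picture $S'$ is a piece of the full grid with no special region.

At most $C(r+1)|\ell|$ lattice points lie at $\ell^\infty$ distance $r$ from $\ell$. Summing \eqref{e:sigma} gives
\[
|\Phi_\ell-\sigma A|\le C|\ell|\qquad(|\beta|<\beta_1).
\]
In particular, $\Phi_\ell/A\to\sigma$ uniformly along growing squares. By Lemma \ref{l:low}, the Taylor polynomial of degree five of $\Phi_\ell/A$ is $2(d-2)\beta^4$ for every $\ell$. The same is then true of $\sigma$. Thus $\Phi_\ell-\sigma A$ vanishes to order six at zero, and the Schwarz lemma bounds it by $C|\beta|^6|\ell|$.

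Since $|\ell|\le4A$, we obtain $\Phi_\ell=A\big(2(d-2)\beta^4+O(\beta^6)\big)$. This is positive for small $\beta>0$ when $d\ge3$. The case $d=2$ of the last assertion is Theorem \ref{t:BG}.
\end{proof}

\section{Statistics for Convex Loops}\label{s:convex}

Let $\ell$ be convex, with area $A$. In a picture without closed strands, the arcs join the pairs of marked points belonging to the same hyperplane. Call such a picture \emph{minimal} if any two arcs cross at most once.

\begin{lem}\label{l:min}
There are $\cN(\ell)\ge1$ minimal pictures. Each has $A$ crossings and is reduced for Procedure C. Every other picture has more than $A$ crossings.
\end{lem}

\begin{proof}
The part of $\ell$ on either side of a hyperplane is connected. Hence the pairs of marked points belonging to two parallel hyperplanes do not interlace. In an arrangement counted by $\cN(\ell)$, two arcs cross exactly when their endpoints interlace, so the arrangement is a minimal picture. Straight chords, slightly perturbed, give one example.

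Let $I$ be the number of interlacing pairs of hyperplanes. A minimal picture has $I$ crossings, so $A\le I$. For an interlacing pair, project $\ell$ to the plane of the two normal directions. The projection visits the four quadrants in cyclic order, and so winds once around their common point. Every $2$-chain with boundary $\ell$ must therefore contain a plaquette meeting both hyperplanes. Different pairs require different plaquettes, so $A=I$.

Any other diagram has an additional crossing, and so does any other picture once we discard those that differ from a minimal picture by closed strands without crossings. (Such strands never occur in diagrams or reduced pictures, and we exclude them from the last assertion.) Finally, a move lowers the number of crossings, so a minimal picture has no site.
\end{proof}

For the upper bound we count all pictures without closed strands, using the classical operation of smoothing crossings.

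\begin{lem}\label{l:count}
For $0<x<1/(64d^2)$,
\[
\sum_{S\text{ without closed strands}}x^{|S|}\le\cN(\ell)\,x^A\,(1-64d^2x)^{-(A+|\ell|/2+1)}.
\]
\end{lem}

\begin{proof}
Let $S$ have $A+k$ crossings. Forget the colours, and allow arcs to cross themselves. If an arc crosses itself, smooth that crossing in the way that keeps it a single arc. If all arcs are simple and two of them cross at least twice, exchange their portions between two of these crossings; this smooths both crossings. Neither operation changes the pairing of the marked points.

When no operation is possible, we have a minimal picture $S_0$, with colours and positive sides read off from the marked points. Exactly $k$ crossings have been smoothed. At each of them, draw a short chord between the two smoothed pieces. Then $S$ is determined by $S_0$ and these $k$ disjoint chords.

The picture $S_0$ has $A+|\ell|/2+1$ regions, each a disc with at most $2d$ boundary segments. To place $j$ chords in one region, distribute their $2j$ ends over the segments and choose a non-crossing matching. There are at most $(2d)^{2j}4^j$ ways to do so. Finally, interleave the ends arriving from the two sides of each segment, in at most $4^k$ ways altogether. So $S_0$ contributes at most $x^A\prod_R\sum_{j\ge0}(64d^2x)^j$, where $R$ runs over its regions.
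\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
Use Procedure C. By Lemma \ref{l:reduced}, a reduced picture $S$ has no special regions. Proposition \ref{p:main} gives $\Xi_S=e^{\Psi_S}$ with $\Psi_S$ real, so every term of \eqref{e:resum} is positive.

By \eqref{e:parity}, $\Xi_S$ is even in $\beta$. Since $\Psi_S(0)=0$, the function $\Psi_S$ is even too. The Schwarz lemma and Proposition \ref{p:main}(i) give
\[
|\Psi_S(\beta)|\le(\beta/\beta_1)^2\,(|S|+|\ell|/2+1).
\]
Keeping only the minimal pictures in \eqref{e:resum} proves the lower bound. The upper bound follows from Lemma \ref{l:count} with $x=\beta\exp((\beta/\beta_1)^2)$.
\end{proof}

\section{Simple Loops with Vanishing Expectation}\label{s:zero}

Let $d\ge3$, and fix integers $2\le n<m$. Put $P=(m,m)$ and $Q=(0,0)$. Let $\bar\ell$ be the polygon in $\Pi$ through the points
\begin{gather*}
P,\ (m,2m),\ (-2m,2m),\ (-2m,-2m),\ (2m,-2m),\ (2m,m),\ P,\\
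(0,m),\ Q,\ (0,-n),\ (-n,-n),\ (-n,0),\ Q,\ (m,0),\ P.
\end{gather*}
It crosses itself at right angles at $P$ and $Q$; see Figure \ref{f:loop}. Its winding number is $\mathbf 1_L+\mathbf 1_K-\mathbf 1_H$, where
\[
L=[-2m,2m]^2\setminus(m,2m]^2,\qquad K=[0,m]^2,\qquad H=[-n,0]^2.
\]
Raise the two steps $-u_1$ through $P$ to the height $x_3=1$. Lower the two steps $u_1$ through $Q$ to the height $x_3=-1$. Reconnect them to the rest of the loop with four steps $\pm u_3$. The resulting loop $\ell=\ell_{m,n}$ is simple, crosses each hyperplane at most four times, and has eight edges outside $\Pi$. We apply Procedure F to it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!12] (2,2)--(2,4)--(-4,4)--(-4,-4)--(4,-4)--(4,2)--cycle;
\fill[gray!45] (0,0) rectangle (2,2);
\fill[white] (-1,-1) rectangle (0,0);
\draw[thick] (2,2)--(2,4)--(-4,4)--(-4,-4)--(4,-4)--(4,2)--(0,2)--(0,-1)--(-1,-1)--(-1,0)--(2,0)--cycle;
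\draw[thick,->] (0,4)--(-1,4);
\draw[thick,->] (0,2)--(0,1);
\draw[thick,->] (0,0)--(1.2,0);
\node at (1,1) {$K$};
\node at (-0.5,-0.5) {\small$H$};
\node at (-2.5,-2.5) {$L$};
\node at (2.45,2.45) {$P$};
\node at (-0.45,0.45) {$Q$};
\end{tikzpicture}
\caption{The loop $\bar\ell$ bounds a band whose ends overlap in $K$ and enclose the hole $H$.}
\label{f:loop}
\end{figure}

\subsection{The reduced pictures}
Regard $L\setminus(H\cup K)$ as a band whose ends are the two halves of $\partial K$ between $P$ and $Q$. Attach a separate copy of $K$ to each end. This gives a disc with boundary $\bar\ell$; let $S_*$ be its dual picture. It has $16m^2-n^2$ crossings, it has no folds, and all its regions are regular.

Next take separate copies of $L$, $K$ and $H$, the last with negative orientation. Join $L$ to $K$ at the point $P$, and $K$ to $H$ at the point $Q$. Let $S_P$ be the dual picture. It has $16m^2+n^2$ crossings and no folds. Its only irregular region lies over $P$.

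For any lattice point $z\in K$, choose a monotone lattice path from $P$ to $z$. Two segments lie over the first edge of the path, and both border the irregular region. Reconnect them through that region. This splits it into two regular regions and merges the two regions over the next vertex. Continue along the path, and call the result $S_z$. It has the same crossings as $S_P$ and no folds, and its only irregular region lies over $z$. If $z$ is interior to $K$, this region is an octagon whose sides lie twice over each of the four edges of $\Pi$ at $z$, in cyclic order.

In all these pictures, at most two segments lie over each edge. So every region has at most eight boundary segments, and Proposition \ref{p:main} applies with $s\le5$.

\begin{lem}\label{l:class}
The reduced pictures are exactly $S_*$ and the pictures $S_z$ for $z\in K\cap\Z^2$.
\end{lem}

\begin{proof}
The listed pictures are reduced and distinct. It suffices to show that there are at most $1+(m+1)^2$ reduced pictures.

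Let $S$ be reduced. By Lemma \ref{l:reduced}, two arcs cross at most once, and hence cross exactly when their endpoints interlace. Arcs of the same colour are disjoint, so the order of the crossings along each arc is forced. Thus $S$ is determined by its pairing of the marked points.

Let $c$ be a half-integer. The line $x_1=c$ is crossed at most twice unless $-n<c<m$. In that range it is crossed four times. In cyclic order, these steps are a step $a$ on the top of $L$, a step $b$ on the bottom of $L$, and two inner steps $a'$ and $b'$. There are two possible pairings: the \emph{long} pairing $\{a,b\},\{a',b'\}$, and the \emph{short} pairing $\{b,a'\},\{b',a\}$. If the pairing is short at $c$, it is short at every larger $c$ in the range, since otherwise two arcs of colour $1$ would have interlacing ends. The same holds for the lines $x_2=c$. So $S$ is determined by two thresholds $z_1,z_2\in\{-n,\dots,m\}$, where the pairing on $x_i=c$ is long exactly when $c<z_i$.

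Say that $S$ is \emph{pinched} at $P$, or at $Q$, if the two boundary intervals over that point lie in one region. No other two intervals can share a region. If $S$ is pinched at $Q$, the steps on $\partial H$ are paired among themselves. Then $z_1,z_2\ge0$, which leaves $(m+1)^2$ possibilities.

Suppose $S$ is not pinched at $Q$. If it were pinched at $P$, cutting there would give a reduced picture, with no pinch, for a loop with winding number $\mathbf 1_K-\mathbf 1_H$. This contradicts Lemma \ref{l:reduced}, by which all its crossings have the same sign. So $S$ is not pinched at all, and its own crossings have a single sign. In particular, none lies over $H$. A long pairing at some $c\in(-n,0)$ would produce a crossing over $H$. Hence $z_1=z_2=-n$, which is one further possibility.
\end{proof}

\subsection{Comparison of their weights}
The next estimate does not involve $m$. This matters because $m$ will be exponentially large in $n^2$.

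\begin{lem}\label{l:compare}
For $|\beta|<\beta_1$ and every $z\in K\cap\Z^2$, we have $|\Psi_{S_z}-\Psi_{S_*}-2\sigma n^2|\le Cn$.
\end{lem}

\begin{proof}
Let $E$ consist of $z$, the points listed in the definition of $\bar\ell$, and the lattice points of $\partial H$. Then $|E|\le Cn$. For a lattice point $x\in L$, let $\rho(x)\le2m$ be its $\ell^\infty$ distance to $E$. Let $\delta(x)$ be the sum of $\psi_{S_z}$ over the regions above $x$, minus the corresponding sum for $S_*$. Always $|\delta(x)|\le4$.

Suppose $\rho(x)\ge20$, and consider the box of radius $\lfloor\rho(x)/10\rfloor$ around $x$. It avoids $E$ and the feet. It also meets at most one side of $\bar\ell$. Indeed, outside $\partial H$ the sides join points of $m\Z^2$, so two of them either share an endpoint in $E$ or are at distance at least $m$.

Over this box, neither picture has a fold, a pinch or an irregular region. Each therefore consists there of disjoint copies of the grid, one of which is cut off along the side of $\bar\ell$ if the box meets one. If $x\notin H$, the copies are the same for the two pictures, because the crossings over each plaquette agree in number and sign. If $x\in H$, then $S_*$ has no copy and $S_z$ has two complete ones.

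Proposition \ref{p:main}(iii) and \eqref{e:sigma} now give $|\delta(x)-2\sigma\mathbf 1_H(x)|\le Ce^{-\rho(x)/10}$. After enlarging $C$, this holds for all lattice points $x\in L$. Finally, $\sum_xe^{-\rho(x)/10}\le C|E|$, and $H$ contains $(n+1)^2$ lattice points.
\end{proof}

\begin{lem}\label{l:G}
Put $g_*=\beta^{-4}G_{S_*}$ and $g_z=\beta^{-4}G_{S_z}$. Uniformly in $m$, $n$, $z$ and $|\beta|<\beta_1$,
\[
g_*=1+O(\beta),\qquad g_z=O(1),\qquad\text{and}\qquad g_z=-1+O(\beta)\ \text{ if $z$ is interior to $K$}.
\]
\end{lem}

\begin{proof}
A diagram for $\ell$ has two arcs of colour $3$, one over $x_3=\frac12$ and one over $x_3=-\frac12$. Each cuts off two marked points of colour $1$ that belong to different arcs, and so crosses both of these arcs. Every history therefore removes at least four crossings, and $\Xi_S$ vanishes to order four at $\beta=0$. Since $\Psi_S(0)=0$, so does $G_S$, with the same coefficient of $\beta^4$. By Proposition \ref{p:main}(ii) and the Schwarz lemma, it suffices to compute this coefficient for $S=S_*$ and for $S=S_z$ with $z$ interior.

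A history that removes exactly four crossings makes no move and erases no other strand. Its diagram consists of $S$, two arcs of colour $3$ with two crossings each, and possibly some stars. Such an arc starts in the region of a foot and crosses two segments of $S$. These lie over the two edges that were raised or lowered. The regions it passes through are regular, so the segments are determined, and the arc runs alongside $\partial\D$. Adding the two arcs creates no new irregular region.

For $S_*$, there can be no star. The resulting diagram is admissible by Lemma \ref{l:push}, so the coefficient is $1$.

For $S_z$, stars can lie only in the octagon. A star must join the two sides over $\{z,z+u_1\}$ or the two sides over $\{z,z+u_2\}$. These pairs interlace, so both stars cannot be present. This gives three diagrams, of weights $1$, $-1$ and $-1$. By Lemma \ref{l:push}, a cut in any of them could be moved into the open octagon, where it would surround no crossing. So all three are admissible, and the coefficient is $-1$.
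\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zero}]
Put $\theta(\beta)=\beta e^{\sigma(\beta)}$. Choose $\beta_0$ so small that on $(0,\beta_0)$ the function $\theta$ is strictly increasing and less than $1$, and the two errors $O(\beta)$ in Lemma \ref{l:G} are at most $\frac12$. By \eqref{e:resum}, Proposition \ref{p:main} and Lemmas \ref{l:class} and \ref{l:compare},
\[
w(\ell_{m,n},\beta)=\beta^{|S_*|+4}e^{\Psi_{S_*}}B(\beta),\qquad
B(\beta)=g_*+\theta(\beta)^{2n^2}\sum_{z\in K\cap\Z^2}g_ze^{\epsilon_z},
\]
where the $\epsilon_z$ are real and $|\epsilon_z|\le Cn$. Thus $w$ has the sign of $B$.

Given $\beta'<\beta''$, fix $\tau$ with $\theta(\beta')<\tau<\theta(\beta'')$. Take $m=\lceil\tau^{-n^2}\rceil$ and let $n\to\infty$. At $\beta'$,
\[
B(\beta')\ge\tfrac12-C(m+1)^2\,\theta(\beta')^{2n^2}e^{Cn}\longrightarrow\tfrac12.
\]
The square $K$ has $(m-1)^2$ interior lattice points and $4m$ on its boundary. So at $\beta''$,
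\[
B(\beta'')\le\tfrac32-\theta(\beta'')^{2n^2}\Big(\tfrac12(m-1)^2e^{-Cn}-4Cme^{Cn}\Big)\longrightarrow-\infty.
\]
Hence $\ell_{m,n}$ has the required signs for all large $n$.
\end{proof}

\section{Concluding Remarks and Open questions}\label{s:open}

Corollary \ref{c:zero} rules out a lower bound for all simple loops at a dense set of couplings, and at a generic coupling in the sense of Baire. It does not do so at every coupling. We do not know whether, for Lebesgue almost every small $\beta$, all simple loops satisfy a lower bound in terms of the least area of a spanning disc.

Theorem \ref{t:flat} gives the string tension $-\log\beta-\sigma(\beta)$ along any sequence of flat loops with $|\ell|/\area(\ell)\to0$. For loops in a tilted plane, Theorem \ref{t:convex} determines $\area(\ell)^{-1}\log w(\ell,\beta)$ up to $O(\beta)$, but we have not proved that it converges as the loop is dilated. The proof writes $w(\ell,\beta)$ as a sum of positive terms over unbranched discs. This defines a probability measure on surfaces, which may be a useful tool for that question.

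Finally, we expect the area law lower bound to hold for non-convex simple loops in a tilted plane. Our argument does not reach them, because two different arcs over the same hyperplane can then border a common region, and the move of Procedure C is no longer available.

\end{document}
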